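# Uniqueness theorems for the intensity of scattered waves at one frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation in $\mathbb R^3$ with a real, bounded, compactly supported potential at a single frequency. The data are the intensities of the scattered waves alone, on an arbitrarily small open set. For incident plane waves, at most two potentials have the same data, and one sign distinguishes them. A smooth potential of constant sign is determined uniquely among all potentials. For point sources, the data determine the scattering operator $S$ up to the change $S\to S^{-1}$, and they determine every bounded non-negative potential within that class. This settles, at one frequency, the scattered-wave problem for non-negative potentials that Klibanov and Klibanov–Romanov studied with a continuum of frequencies.

## 1. Introduction

Fix $\kappa>0$ and a connected open set $\mathcal U\subset\mathbb R^3$ with bounded complement. Let $\mathcal V$ be the class of real functions $v\in L^\infty(\mathbb R^3)$ vanishing on $\mathcal U$. The subject of this work is the equation
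$$-\Delta\psi+v\psi=\kappa^2\psi,\qquad v\in\mathcal V.\tag{1.1}$$
It also describes acoustic media without absorption, with $v=\kappa^2(1-n)$.

The scattering solutions and the outgoing Green function of (1.1) are
$$\psi(x,\omega)=e^{i\kappa\omega\cdot x}+u(x,\omega),\qquad G(x,y)=\frac{e^{i\kappa|x-y|}}{4\pi|x-y|}+g(x,y),\tag{1.2}$$
where $\omega\in\mathbb S^2$ and the *scattered waves* $u$, $g$ satisfy the Sommerfeld condition. The scattering amplitude $f$ is defined by
$$u(r\theta,\omega)=\frac{e^{i\kappa r}}{r}\big(f(\theta,\omega)+O(r^{-1})\big),\qquad r\to+\infty,\quad\theta\in\mathbb S^2.\tag{1.3}$$
The function $f$ at fixed $\kappa$ determines $v\in\mathcal V$; see [N1], [N2]. We ask whether the intensity $|u|^2$, or $|g|^2$, at fixed $\kappa$ does the same.

Inverse scattering without the phase goes back to Chapter X of [CS]. For the intensity of the scattered wave, uniqueness and reconstruction results were obtained in [K1], [KR] for sufficiently smooth $v\ge0$; see also [K2]. They require an interval of frequencies or the limit $\kappa\to\infty$.

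The known general results at fixed frequency use interference with a known wave. In [N3], [N5] one measures the total field $|\psi|^2$, and in [XZZ] one also superposes incident waves. The functions $|u|^2$ and $|g|^2$ contain no such reference wave. As far as we are aware, uniqueness from these data at fixed frequency was open even for $0\le v\in C_c^\infty$.

A single scattered wave need not be determined, up to a constant factor, by its intensity. For example, the multipoles $h_l^{(1)}(\kappa r)Y_l^{\pm m}(\theta)$ have the same modulus everywhere. The transport of intensity equation [T] gives uniqueness only in the absence of vortices; see [GSG], [GRN], and see [JP] for related questions. Scattering amplitudes may have zeros, so this theory does not apply directly.

We use the whole family of scattered waves instead, and work near the forward direction $\theta=\omega$. No assumption on the zeros of $f$, on the size of $v$, or on $\kappa$ is needed.

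The theorems are stated in Section 2. Section 3 collects standard facts, and Sections 4–6 contain the proofs. Two elementary lemmas are proved in the Appendix.

## 2. Main results

Let $v_1,v_2\in\mathcal V$, and let $u_j,g_j,f_j$ correspond to $v_j$ at the same $\kappa$. Let $D,D'\subset\mathcal U$ and $\Sigma\subset\mathbb S^2$ be arbitrary non-empty open sets.

**Theorem 2.1.** *Suppose that*
$$|u_1(x,\omega)|=|u_2(x,\omega)|,\qquad x\in D,\quad\omega\in\Sigma.\tag{2.1}$$
*Then either $v_1=v_2$, or*
$$\operatorname{Re}f_2(\omega,\omega)\equiv-\operatorname{Re}f_1(\omega,\omega)\not\equiv0\quad\text{on }\mathbb S^2.\tag{2.2}$$
*In particular, at most two potentials in $\mathcal V$ have the same data $|u|$ on $D\times\Sigma$.*

A condition on $v_1$ near one edge of its support excludes the second possibility.

**Theorem 2.2.** *Suppose that in some open half-space $v_1$ is infinitely smooth, does not change sign, and is not identically zero. Then (2.1) implies $v_2=v_1$, for every $v_2\in\mathcal V$. In particular, this holds for every smooth $v_1\in\mathcal V$ with $v_1\ge0$ or $v_1\le0$.*

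For point sources the second possibility can be identified exactly.

**Theorem 2.3.** *Suppose that*
$$|g_1(x,y)|=|g_2(x,y)|,\qquad x\in D,\quad y\in D'.\tag{2.3}$$
*Then either $v_1=v_2$, or*
$$f_2(\theta,\omega)=-\overline{f_1(\omega,\theta)}\quad\text{on }\mathbb S^2\times\mathbb S^2,\tag{2.4}$$
*that is, the two scattering operators are mutually inverse. If $v_1,v_2\ge0$, or if $v_1,v_2\le0$, then $v_1=v_2$.*

**Remark 2.1.** Unitarity and reciprocity alone cannot exclude (2.2) or (2.4). Point scatterers at the origin with the constant amplitudes $e^{i\delta}\sin\delta$ and $-e^{-i\delta}\sin\delta$ (for $\kappa=1$) have the same $|u|$ and $|g|$. Outside the cases covered above, we do not know whether two distinct potentials in $\mathcal V$ can share their data.

**Remark 2.2.** The same sign ambiguity appears in the recovery of $f$ from the cross section $|f|^2$ and unitarity [Ne], [M]. That problem has further ambiguities, due to translations [N4] and of Crichton's type [C], and we do not solve it here. It is essential for us that $D$ is three-dimensional.

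The proofs use the Atkinson–Wilcox expansion [A], [W]. As in [N5], we separate the oscillating terms of an intensity to all orders of this convergent expansion. We also use Hopf's observation [H] that a sphere carries no holomorphic differentials. In Section 5 we use the slow growth of the absorptive part of $f$ at complex directions, an idea applied to spherically symmetric amplitudes in [IM].

## 3. Preliminaries

By scaling we take $\kappa=1$. Choose $R$ with $\mathbb R^3\setminus\mathcal U\subset B=\{|x|<R\}$, and put
$$\Phi^\pm(x)=\frac{e^{\pm i|x|}}{4\pi|x|},\qquad\langle a,b\rangle=\int_Bab\,dz.$$

We recall some facts of direct scattering; see, e.g., Chapter 3 of [DZ]. Let $\Phi$ denote convolution with $\Phi^+$ on $L^2(B)$. Then $I+\Phi v$ is invertible, and
$$T=v(I+\Phi v)^{-1}=v-v\mathcal Rv,\qquad\mathcal R=(I+\Phi v)^{-1}\Phi,\tag{3.1}$$
where $\mathcal R$ is compact and $\langle Ta,b\rangle=\langle a,Tb\rangle$. With $e_\omega(z)=e^{i\omega\cdot z}$, one has
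$$u(\cdot,\omega)=-\Phi^+*Te_\omega,\qquad f(\theta,\omega)=-\frac1{4\pi}\langle Te_\omega,e_{-\theta}\rangle,\qquad g(x,y)=-\langle T\Phi^+(\cdot-y),\Phi^+(\cdot-x)\rangle.\tag{3.2}$$
Thus $u$ and $g$ are real-analytic on $\mathcal U\times\mathbb S^2$ and $\mathcal U\times\mathcal U$, and (2.1), (2.3) extend to these sets. Also, $f$ extends holomorphically to $Q\times Q$, where $Q=\{\omega\in\mathbb C^3:\omega\cdot\omega=1\}$.

Reciprocity and unitarity read
$$f(\theta,\omega)=f(-\omega,-\theta),\tag{3.3}$$
$$f(\theta,\omega)-\overline{f(\bar\omega,\bar\theta)}=\frac i{2\pi}\int_{\mathbb S^2}\overline{f(\eta,\bar\theta)}\,f(\eta,\omega)\,d\eta.\tag{3.4}$$
They hold on $Q\times Q$ by analytic continuation. If $A$ is the operator on $L^2(\mathbb S^2)$ with kernel $f$, then $S=I+\frac i{2\pi}A$ is unitary. Taking $\theta=\bar\omega$ in (3.4) gives the optical theorem
$$\operatorname{Im}f(\bar\omega,\omega)=\frac1{4\pi}\int_{\mathbb S^2}|f(\eta,\omega)|^2d\eta,\qquad\omega\in Q.\tag{3.5}$$

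Next, let $\sigma\in L^2(B)$ be any source, and let $u^\pm=\Phi^\pm*\sigma$. Put
$$U(t,\theta)=\frac1{4\pi}\int_B\frac{e^{i(d-1)/t}}{d}\,\sigma(z)\,dz,\qquad d=(1-2t\,\theta\cdot z+t^2|z|^2)^{1/2}.$$
This function is analytic in $(t,\theta)$ and holomorphic in $|t|<1/R$. For $r>R$,
$$u^\pm(r\theta)=\frac{e^{\pm ir}}r\,U(\pm1/r,\pm\theta).\tag{3.6}$$
The Taylor series of $U$ in $t$ is the Atkinson–Wilcox expansion. By the Helmholtz equation it begins with
$$U(t,\theta)=f(\theta)+\frac t{2i}\Delta_{\mathbb S^2}f(\theta)+O(t^2),\qquad f(\theta)=\frac1{4\pi}\langle\sigma,e_{-\theta}\rangle.\tag{3.7}$$
The difference of the two waves is the entire function
$$J(x)=u^+(x)-u^-(x)=\frac i{2\pi}\int_{\mathbb S^2}e^{i\theta\cdot x}f(\theta)\,d\theta.\tag{3.8}$$

**Remark 3.1.** Let $E_{-1},E_0,E_1$ be analytic near $0$, and suppose that $\sum_je^{2ijr}E_j(1/r)=0$ for large $r$. Then all $E_j$ vanish. Otherwise their Taylor coefficients of lowest order would form a non-zero trigonometric polynomial tending to $0$ at infinity.

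If $f_1\equiv0$, then (2.1) or (2.3) gives $f_2\equiv0$, and so $v_1=v_2=0$. We therefore assume below that $f_1\not\equiv0$. By (3.5), $f_1(\omega,\omega)\not\equiv0$ on $\mathbb S^2$.

## 4. Proof of Theorem 2.1

*4.1. Two waves with the same intensity.*

**Lemma 4.1.** *Let $u_j^\pm,U_j,f_j,J_j$ correspond to sources $\sigma_j\in L^2(B)$, $j=1,2$. Suppose that $|u_1^+|=|u_2^+|$ for $|x|>R$. Then*
$$|J_1|=|J_2|\quad\text{on }\mathbb R^3,\tag{4.1}$$
$$|u_1^-|=|u_2^-|,\qquad u_1^+u_2^-=u_2^+u_1^-\qquad\text{for }|x|>R,\tag{4.2}$$
*and on $\mathbb S^2$*
$$|f_1|=|f_2|,\qquad\operatorname{Im}(\bar f_1\Delta_{\mathbb S^2}f_1)=\operatorname{Im}(\bar f_2\Delta_{\mathbb S^2}f_2),\tag{4.3}$$
$$f_1(\theta)f_2(-\theta)=f_2(\theta)f_1(-\theta).\tag{4.4}$$

*Proof.* The identity $|U_1|^2=|U_2|^2$ holds for $0<t<1/R$, hence for all real $|t|<1/R$. By (3.6) and (3.7), this gives (4.3) and $|u_1^-|=|u_2^-|$.

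Consequently, $F=|J_1|^2-|J_2|^2$ has only oscillating terms for $r>R$:
$$F(r\theta)=-2r^{-2}\operatorname{Re}\big(e^{2ir}E(1/r,\theta)\big),\tag{4.5}$$
$$E(t,\theta)=U_1(t,\theta)\overline{U_1(-t,-\theta)}-U_2(t,\theta)\overline{U_2(-t,-\theta)}.$$
For $|\xi|<2$, the phases $r(\pm2-\theta\cdot\xi)$ have non-zero $r$-derivative. Repeated integration by parts in $r$ shows that the Fourier transform of $F$ is smooth in $|\xi|<2$.

We now compute this Fourier transform from (3.8). Put
$$k(\theta,\theta')=f_1(\theta)\overline{f_1(\theta')}-f_2(\theta)\overline{f_2(\theta')}.$$
For $e\in\mathbb S^2$ and $-2<s<2$, let
$$L(s,e)=\int_{\eta\in\mathbb S^2,\ \eta\perp e}k\Big(\sqrt{1-\tfrac{s^2}4}\,\eta+\tfrac s2e,\ \sqrt{1-\tfrac{s^2}4}\,\eta-\tfrac s2e\Big)\,d\eta.$$
This function is real-analytic in $s$, and $L(-s,-e)=L(s,e)$. In the variables $\xi=\theta-\theta'$ and $\eta$ one has $d\theta\,d\theta'=|\xi|^{-1}d\xi\,d\eta$. Hence
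$$F(x)=\frac1{4\pi^2}\int_{|\xi|<2}e^{i\xi\cdot x}\beta(\xi)\,d\xi,\qquad L(s,e)=|s|\,\beta(se)\quad\text{for }0<|s|<2.$$

We have seen that $\beta$ is smooth at $0$. The right and left Taylor series of $|s|\beta(se)$ at $s=0$ are therefore opposite. They also coincide, because $L$ is analytic. Thus $L\equiv0$, and $F\equiv0$. This proves (4.1).

By (4.5) and Remark 3.1, $E\equiv0$, that is, $u_1^+\overline{u_1^-}=u_2^+\overline{u_2^-}$. Together with $|u_1^-|=|u_2^-|$, this gives (4.2). The leading term of the second identity in (4.2) is (4.4). ∎

*4.2. The forward direction.* Assume (2.1). Lemma 4.1 applies to $u_j(\cdot,\omega)$ for each $\omega\in\mathbb S^2$. The quotient
$$H(\theta,\omega)=f_2(\theta,\omega)/f_1(\theta,\omega)$$
is defined on a dense open set, and $|H|=1$ there. By (4.4) it is even in $\theta$. By (3.3), $H(\theta,\omega)=H(-\omega,-\theta)$. So $H$ is also even in $\omega$, and
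$$H(\theta,\omega)=H(\omega,\theta).\tag{4.6}$$

**Lemma 4.2.** *Assume (2.1). If $f_2(\omega,\omega)=cf_1(\omega,\omega)$ on $\mathbb S^2$ with a constant $c$, then $f_2\equiv cf_1$.*

*Proof.* Suppose that $Z=f_2-cf_1\not\equiv0$. Let $m\ge1$ be the least order of a derivative of $Z$ that does not vanish identically on the diagonal. Define
$$\mathcal N(\omega)=\int_{\nu\in T_\omega\mathbb S^2,\ |\nu|=1}\Big|\frac{d^m}{ds^m}Z(\exp_\omega(s\nu),\omega)\Big|_{s=0}^2\,d\nu.$$
Then $\mathcal N$ is real-analytic on the whole sphere, non-negative, and not identically zero.

Choose $\omega_0$ with $f_1(\omega_0,\omega_0)\ne0$. Near $(\omega_0,\omega_0)$ write $H=ce^{i\gamma}$, where $\gamma$ is real, analytic, and zero on the diagonal. By (4.6), $\gamma$ is symmetric.

Put $\rho=|f_1|^2$. Then (4.3) and (3.3) give the transport of intensity equations
$$\operatorname{div}_\theta(\rho\nabla_\theta\gamma)=0,\qquad\operatorname{div}_\omega(\rho\nabla_\omega\gamma)=0.\tag{4.7}$$
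Since $\gamma$ is symmetric, they remain true with $\rho(\omega,\theta)$ in place of $\rho(\theta,\omega)$. We may therefore replace $\rho$ by the symmetric weight $\varrho=\rho(\theta,\omega)+\rho(\omega,\theta)$.

Take a conformal coordinate $z$ near $\omega_0$, with metric $\lambda^2|dz|^2$. Equations (4.7) keep their form with Euclidean $\operatorname{div}$ and $\nabla$. Write $z(\theta)=X+h$ and $z(\omega)=X-h$. The sum and the difference of the two equations are
$$\operatorname{div}_X(\varrho\nabla_X\gamma)+\operatorname{div}_h(\varrho\nabla_h\gamma)=0,\qquad\operatorname{div}_X(\varrho\nabla_h\gamma)+\operatorname{div}_h(\varrho\nabla_X\gamma)=0.\tag{4.8}$$

Both $\varrho$ and $\gamma$ are even in $h$, and $Z=cf_1(e^{i\gamma}-1)$. Thus $m\ge2$, and
$$\varrho=2a(X)^2+O(|h|^2),\qquad\gamma=\gamma_m(X,h)+O(|h|^{m+1}).$$
Here $a>0$ is the restriction of $|f_1|$ to the diagonal, and $\gamma_m\not\equiv0$ is a homogeneous polynomial of degree $m$ in $h$.

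The terms of degree $m-2$ in the first equation of (4.8), and of degree $m-1$ in the second, give
$$\Delta_h(a\gamma_m)=0,\qquad\nabla_X\cdot\nabla_h(a\gamma_m)=0.$$
Regard $X$ and $h$ as complex numbers. The first identity says that $a\gamma_m=\operatorname{Re}(\varphi(X)h^m)$ for some function $\varphi$. The second becomes $\operatorname{Re}(\partial_{\bar X}\varphi\;h^{m-1})=0$ for all $h$. Since $m\ge2$, $\varphi$ is holomorphic.

Near $\omega_0$ we now have $\mathcal N=C|\varphi|^2\lambda^{-2m}$ with a constant $C>0$. The sphere has curvature $1$, so $\Delta_{\mathbb S^2}\log\lambda=-1$. Hence $\Delta_{\mathbb S^2}\log\mathcal N=2m$ where $\varphi\ne0$, that is,
$$\mathcal N\Delta_{\mathbb S^2}\mathcal N-|\nabla\mathcal N|^2=2m\,\mathcal N^2.\tag{4.9}$$
By analyticity, (4.9) holds on all of $\mathbb S^2$. At a maximum point of $\mathcal N$ its left side is non-positive and its right side is positive. This is a contradiction. ∎

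*4.3. Conclusion.* By (4.3) and (3.5), the numbers $f_1(\omega,\omega)$ and $f_2(\omega,\omega)$ have equal moduli and equal imaginary parts. Their real parts are analytic on $\mathbb S^2$, so they are either identically equal or identically opposite.

If they are identically equal, Lemma 4.2 with $c=1$ gives $f_1=f_2$, and hence $v_1=v_2$. Otherwise (2.2) holds. Three potentials cannot satisfy (2.2) pairwise. Theorem 2.1 is proved.

## 5. Proof of Theorem 2.2

*5.1. Rationality of the phase difference.*

**Lemma 5.1.** *Under (2.1), $H$ is a rational function on $\mathbb S^2\times\mathbb S^2$.*

*Proof.* Fix $\omega$ with $f_1(\cdot,\omega)\not\equiv0$, and let $U_j,J_j$ correspond to $u_j(\cdot,\omega)$. By (4.2), $u_1^+J_2=u_2^+J_1$ for $|x|>R$.

Let $f_1(\theta,\omega)\ne0$. Then $J_1(r\theta)\not\equiv0$ in $r$, and
$$\frac{J_2(r\theta)}{J_1(r\theta)}=\frac{U_2(1/r,\theta)}{U_1(1/r,\theta)},\qquad r\in\mathbb C,\quad|r|>R.$$
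The left side is meromorphic in $\mathbb C$. The right side is holomorphic at infinity, with value $H(\theta,\omega)$ there. So this function of $r$ is rational.

The origin can be chosen arbitrarily. Hence $J_2/J_1$ is rational on every real line with such a direction $\theta$. Using three independent directions and Lemma A.1, we find that $J_2/J_1$ is rational on $\mathbb R^3$.

Its radial limit $H(\cdot,\omega)$ is the quotient of the leading homogeneous parts of its numerator and denominator. Thus $H$ is rational in $\theta$, and by (4.6) also in $\omega$. It remains to apply Lemma A.1 in stereographic coordinates. ∎

*5.2. Complex directions.* For orthonormal $e,e'\in\mathbb R^3$ and $\tau>0$, put
$$\omega_\tau=\sqrt{1+\tau^2}\,e'-i\tau e\in Q.$$
For $v\in\mathcal V$, $v\ne0$, put
$$M(\tau)=\int|v(z)|e^{\tau e\cdot z}dz,\qquad\ell=\max_{z\in\operatorname{supp}v}e\cdot z.$$
By the definition of $\ell$, for every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
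$$M(\tau)\ge c_\varepsilon e^{(\ell-\varepsilon)\tau}.\tag{5.1}$$

**Lemma 5.2.** *If $\pm v\ge0$ in $\{e\cdot z>\ell-\delta\}$ for some $\delta>0$, then*
$$f(\bar\omega_\tau,\omega_\tau)=\mp\frac1{4\pi}M(2\tau)\,(1+o(1)),\qquad\tau\to+\infty.$$

*Proof.* The functions $\phi_\tau=M(2\tau)^{-1/2}|v|^{1/2}e_{\omega_\tau}$ have norm $1$ in $L^2(B)$. By (5.1), their norms outside any fixed neighbourhood of the plane $e\cdot z=\ell$ tend to $0$. In particular, $\phi_\tau\to0$ weakly.

By (3.1) and (3.2),
$$-\frac{4\pi f(\bar\omega_\tau,\omega_\tau)}{M(2\tau)}=\int_B\operatorname{sgn}(v)|\phi_\tau|^2dz-\langle\mathcal R\tilde v\phi_\tau,\tilde v\bar\phi_\tau\rangle,\qquad\tilde v=\operatorname{sgn}(v)|v|^{1/2}.$$
The first term tends to $\pm1$. The second tends to $0$ because $\mathcal R$ is compact. ∎

*5.3. Conclusion.* Let $v_1$ be as in Theorem 2.2, and let $\Pi$ be the half-space in its statement. Suppose that (2.1) holds and $v_1\ne v_2$. Then $H\not\equiv1$. Also $H\not\equiv-1$, by (3.5).

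By Lemma 5.1, $H=q/p$ with polynomials $p,q$ such that
$$pf_2=qf_1,\qquad p\,(q^2-p^2)\not\equiv0\qquad\text{on }Q\times Q.\tag{5.2}$$
For real arguments, (4.6) gives $H(\theta,\omega)\overline{H(\bar\omega,\bar\theta)}=1$. Analytic continuation then shows that $|q(\bar\omega,\omega)|=|p(\bar\omega,\omega)|$ for all $\omega\in Q$.

Define $M$ and $\ell$ using $v_1$. For every $e$ close to the inner normal of $\Pi$, the set $\overline B\cap\{e\cdot z\ge\ell-\delta\}$ lies in $\Pi$ when $\delta$ is small. So Lemma 5.2 applies to such $e$.

As these $e$, together with $e'$ and $\tau$, vary, the points $\omega_\tau$ fill an open subset of $Q$. The pairs $(\bar\omega_\tau,\omega_\tau)$ therefore form a maximal totally real submanifold of $Q\times Q$, which is a uniqueness set for holomorphic functions. We fix $e,e'$ so that $p(q^2-p^2)$ does not vanish identically along the curve $(\bar\omega_\tau,\omega_\tau)$.

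With $\tau=\sinh s$, polynomials restrict to this curve as Laurent polynomials in $e^s$. Hence $|p|$ and $|q^2-p^2|$ lie between two powers of $\tau$ there, for large $\tau$. Below, $C$ and $N$ denote constants independent of $\tau$, and $\tau$ is large.

Put $F_j=f_j(\bar\omega_\tau,\omega_\tau)$. Then $F_2=HF_1$, where now $H=H(\bar\omega_\tau,\omega_\tau)$, $|H|=1$, and
$$|\operatorname{Im}H|=\frac{|q^2-p^2|}{2|p|^2}\ge\tau^{-N}.$$
Moreover,
$$|\operatorname{Im}H|\,|F_1|^2=|\operatorname{Im}(F_2\bar F_1)|\le|F_1|\,(\operatorname{Im}F_1+\operatorname{Im}F_2).$$
Together with (3.5), this yields
$$|F_1|\le\tau^N\sum_{j=1}^2\max_{\eta\in\mathbb S^2}|f_j(\eta,\omega_\tau)|^2.\tag{5.3}$$

We estimate the right side. The function $T_1e_{-\eta}$ is $v_1$ times a function that is bounded on $B$, locally uniformly in $\eta\in Q$. By (3.2) and the symmetry of $T_1$,
$$|f_1(\eta,\omega_\tau)|\le CM(\tau)$$
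for $\eta$ in any fixed compact subset of $Q$.

The functions $p(\cdot,\omega_\tau)$ belong to a fixed finite-dimensional space of polynomials on $Q$. Their norms are at least $\tau^{-N}$, by the lower bound for $|p(\bar\omega_\tau,\omega_\tau)|$. So (5.2) and Lemma A.2 give
$$\max_{\eta\in\mathbb S^2}|f_2(\eta,\omega_\tau)|\le C\tau^NM(\tau).$$

Inserting these bounds and Lemma 5.2 into (5.3), we obtain fixed constants $C,N$ such that
$$M(2\tau)\le C\tau^NM(\tau)^2\quad\text{for all large }\tau.\tag{5.4}$$

Put $\mu(\tau)=C(2\tau)^Ne^{-\ell\tau}M(\tau)$. Then (5.4) says that $\mu(2\tau)\le\mu(\tau)^2$.

The potential $v_1$ is smooth in $\Pi$ and is zero for $e\cdot z>\ell$. It therefore vanishes to infinite order on the plane $e\cdot z=\ell$, and so $\mu(\tau)\to0$. Choose a large $\tau_0$ with $\mu(\tau_0)<1$. Then
$$\mu(2^j\tau_0)\le\mu(\tau_0)^{2^j},\qquad j=1,2,\dots$$
This exponential decay contradicts (5.1). Theorem 2.2 is proved.

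## 6. Proof of Theorem 2.3

Assume (2.3). For $\epsilon,\epsilon'\in\{+,-\}$ and $|x|,|y|>R$, define
$$g_j^{\epsilon\epsilon'}(x,y)=-\langle T_j\Phi^{\epsilon'}(\cdot-y),\Phi^\epsilon(\cdot-x)\rangle.$$
Thus $g_j=g_j^{++}$ and $g_j^{\epsilon\epsilon'}(x,y)=g_j^{\epsilon'\epsilon}(y,x)$. As in (3.6),
$$g_j^{\epsilon\epsilon'}(r\theta,r'\theta')=\frac{e^{i(\epsilon r+\epsilon'r')}}{rr'}\,W_j\Big(\frac\epsilon r,\epsilon\theta;\frac{\epsilon'}{r'},\epsilon'\theta'\Big),\qquad W_j(0,\theta;0,\theta')=\frac{f_j(\theta,-\theta')}{4\pi},\tag{6.1}$$
where $W_j$ is analytic.

Letting $y=-r'\omega$ tend to infinity in the identity $|g_1|=|g_2|$ gives (2.1). So Section 4 applies. We distinguish two cases according to the function $H_0(\theta)=f_2(\theta,\theta)/f_1(\theta,\theta)$.

*6.1. Case $H_0\equiv c$.* Lemma 4.2 gives $A_2=cA_1$, where $|c|=1$. If $c=1$, then $v_1=v_2$.

Let $c\ne1$. The operators $A_j$ are compact and normal, and by (3.4) their eigenvalues satisfy $\operatorname{Im}\zeta=|\zeta|^2/4\pi$. If $\zeta\ne0$ is an eigenvalue of $A_1$, then $\zeta$ and $c\zeta$ are distinct and have equal moduli and equal imaginary parts. Hence $c\zeta=-\bar\zeta$. It follows that $A_2=-A_1^*$, which is (2.4).

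*6.2. Case of non-constant $H_0$.* Apply Lemma 4.1 in $x$ to $g_j^{++}$, and then in $y$ to $g_j^{++}$ and $g_j^{-+}$. We obtain, on a dense open set,
$$g_2^{\epsilon\epsilon'}=\mathcal H\,g_1^{\epsilon\epsilon'},\qquad|\mathcal H|=1,\tag{6.2}$$
with one function $\mathcal H(x,y)$ for all four pairs of signs.

Consider
$$K_j(x)=(g_j^{++}-2g_j^{+-}+g_j^{--})(x,x)=-\frac1{16\pi^3}\iint e^{i(\theta-\omega)\cdot x}f_j(\theta,\omega)\,d\theta\,d\omega.$$
By (6.2) and continuity, $|K_1|=|K_2|$. By (3.3), (3.4) and (3.8),
$$\operatorname{Im}K_j(x)=-\frac1{16\pi^2}\int_{\mathbb S^2}|J_j(x,\eta)|^2d\eta,$$
where $J_j(\cdot,\eta)$ corresponds to $u_j(\cdot,\eta)$. So $\operatorname{Im}K_1=\operatorname{Im}K_2$, by (4.1). By analyticity, $K_2\equiv K_1$ or $K_2\equiv-\overline{K_1}$.

By (6.1), the three terms of $K_j$ carry the factors $e^{2ir}$, $1$ and $e^{-2ir}$. If $K_2\equiv K_1$, Remark 3.1 gives $g_2^{+-}(x,x)=g_1^{+-}(x,x)$. Then $H_0\equiv1$, which is excluded.

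Thus $K_2+\overline{K_1}\equiv0$. By Remark 3.1 again, the functions
$$w=g_1^{++}+\overline{g_2^{--}},\qquad\tilde w=g_2^{++}+\overline{g_1^{--}}$$
vanish for $x=y$. Both are symmetric and solve the Helmholtz equation in each variable. By (6.2), $\tilde w=\mathcal Hw$.

We claim that $w\equiv0$. Suppose not. Put $x=X+h$, $y=X-h$, and write
$$w=w_m(X,h)+O(|h|^{m+1}),$$
where $w_m\not\equiv0$ is homogeneous of degree $m$ in $h$. By symmetry, $m\ge2$. The two Helmholtz equations are equivalent to $(\Delta_X+\Delta_h+4)w=0$ and $\nabla_X\cdot\nabla_hw=0$. Hence
$$\Delta_hw_m=0,\qquad\nabla_X\cdot\nabla_hw_m=0.\tag{6.3}$$

Let $X=r\theta$, with $r$ large and $\theta$ near a point where $f_1(\theta,\theta)\ne0$. There $\mathcal H=g_2^{+-}/g_1^{+-}$ is analytic near the diagonal. By (6.1), the function $b(X)=\mathcal H(X,X)$ satisfies
$$\nabla b=r^{-1}\nabla_{\mathbb S^2}H_0(\theta)+O(r^{-2}).$$
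The leading term $bw_m$ of $\tilde w$ also satisfies (6.3). Therefore
$$\nabla b\cdot\nabla_hw_m=0.\tag{6.4}$$

By (6.1), $e^{-2ir}w_m$ is analytic in $(1/r,\theta)$. So, for some integer $n$,
$$w_m(r\theta,h)=e^{2ir}r^{-n}\big(P(\theta,h)+O(r^{-1})\big),$$
where $P\not\equiv0$ is analytic in $\theta$, and the expansion can be differentiated. The leading terms of (6.3) and (6.4) as $r\to\infty$ give
$$\Delta_hP=0,\qquad\theta\cdot\nabla_hP=0,\qquad\nabla_{\mathbb S^2}H_0\cdot\nabla_hP=0.$$

The function $H_0$ is unimodular and non-constant. For $\theta$ in a non-empty open set, $\nabla_{\mathbb S^2}H_0$ is thus a non-zero multiple of a real unit vector orthogonal to $\theta$. For such $\theta$, the polynomial $P(\theta,\cdot)$ depends on only one real linear coordinate of $h$. It is also harmonic and homogeneous of degree $m\ge2$, so it is zero. By analyticity $P\equiv0$, a contradiction.

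Hence $w\equiv0$. By (6.1), this gives $f_1(\theta,\omega)+\overline{f_2(-\theta,-\omega)}=0$. In view of (3.3), this is (2.4).

*6.3. Potentials of one sign.* Let $v_1,v_2\ge0$ and $v_1\ne v_2$. Since $|f_1|=|f_2|\not\equiv0$, both potentials are non-zero. Continuing (2.4) analytically, we get
$$\operatorname{Re}f_2(\bar\omega_\tau,\omega_\tau)=-\operatorname{Re}f_1(\bar\omega_\tau,\omega_\tau).$$
By Lemma 5.2, both real parts are negative for large $\tau$, which is impossible. The case $v_1,v_2\le0$ is the same. Theorem 2.3 is proved.

## Appendix

The first lemma is a real form of a classical theorem on separately rational functions; see Chapter IX of [BM].

**Lemma A.1.** *A complex-valued real-analytic function $F$ on an open box in $\mathbb R^d$ that is rational in each variable separately is rational.*

*Proof.* Write $x=(s,x')$. By induction on $d$, $F(s,\cdot)\in\mathbb C(x')$ for each $s$. Put
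$$V_n(s,x')=(1,s,\dots,s^n,F,sF,\dots,s^nF).$$
For each $x'$ there is $n$ such that the components of $V_n(\cdot,x')$ are linearly dependent. Equivalently, all determinants $\det\big(V_n(s_i,x')\big)_{i=1}^{2n+2}$ vanish. By Baire's theorem and analyticity, one $n$ serves for all $x'$.

The vectors $V_n(s,\cdot)$ therefore span a proper subspace of $\mathbb C(x')^{2n+2}$. A non-zero linear form annihilating it gives a relation $\alpha+\beta F=0$, where $\alpha,\beta\in\mathbb C(x')[s]$ are not both zero. Then $\beta\ne0$ and $F=-\alpha/\beta$. ∎

**Lemma A.2.** *Let $\mathcal P$ be a finite-dimensional normed space of holomorphic functions on $Q$. There are a compact set $Q_0\subset Q$ and $C>0$ such that*
$$\|p\|\max_{\mathbb S^2}|F|\le C\max_{Q_0}|pF|$$
*for all $p\in\mathcal P$ and all $F$ holomorphic on $Q$.*

*Proof.* Let $\|p_0\|=1$ and $\eta_0\in\mathbb S^2$. In local holomorphic coordinates on $Q$, choose a small vector $\nu$ such that $p_0\ne0$ on the circle $\eta_0+e^{is}\nu$, $s\in\mathbb R$.

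For $(p,\eta)$ near $(p_0,\eta_0)$ we have $|p|\ge c>0$ on the circle $\eta+e^{is}\nu$. The maximum principle bounds $|F(\eta)|$ by $c^{-1}$ times the maximum of $|pF|$ on this circle. Finitely many such neighbourhoods cover the compact set $\{\|p\|=1\}\times\mathbb S^2$. ∎

## References

[A] F.V. Atkinson, On Sommerfeld's "radiation condition", Philos. Mag. **40**, 645–651 (1949)

[BM] S. Bochner, W.T. Martin, Several Complex Variables, Princeton University Press (1948)

[C] J.H. Crichton, Phase-shift ambiguities for spin-independent scattering, Nuovo Cimento A **45**, 256–258 (1966)

[CS] K. Chadan, P.C. Sabatier, Inverse Problems in Quantum Scattering Theory, Springer (1977)

[DZ] S. Dyatlov, M. Zworski, Mathematical Theory of Scattering Resonances, American Mathematical Society (2019)

[GRN] T.E. Gureyev, A. Roberts, K.A. Nugent, Partially coherent fields, the transport-of-intensity equation, and phase uniqueness, J. Opt. Soc. Am. A **12**, 1942–1946 (1995)

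[GSG] F. Gori, M. Santarsiero, G. Guattari, Coherence and the spatial distribution of intensity, J. Opt. Soc. Am. A **10**, 673–679 (1993)

[H] H. Hopf, Über Flächen mit einer Relation zwischen den Hauptkrümmungen, Math. Nachr. **4**, 232–249 (1951)

[IM] C. Itzykson, A. Martin, Phase-shift ambiguities for analytic amplitudes, Nuovo Cimento A **17**, 245–287 (1973)

[JP] P. Jaming, S. Pérez-Esteva, The phase retrieval problem for solutions of the Helmholtz equation, Inverse Problems **33**, 105007 (2017)

[K1] M.V. Klibanov, Phaseless inverse scattering problems in three dimensions, SIAM J. Appl. Math. **74**, 392–410 (2014)

[K2] M.V. Klibanov, An inverse problem without the phase information, arXiv:1701.00211

[KR] M.V. Klibanov, V.G. Romanov, Reconstruction formula for a 3-d phaseless inverse scattering problem for the Schrödinger equation, arXiv:1412.8210

[M] A. Martin, Construction of the scattering amplitude from the differential cross-sections, Nuovo Cimento A **59**, 131–152 (1969)

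[N1] R.G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, Funct. Anal. Appl. **22**, 263–272 (1988)

[N2] R.G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schrödinger equation with an exponentially decreasing potential, Commun. Math. Phys. **161**, 569–595 (1994)

[N3] R.G. Novikov, Formulas for phase recovering from phaseless scattering data at fixed frequency, Bull. Sci. Math. **139**, 923–936 (2015)

[N4] R.G. Novikov, Explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions, J. Geom. Anal. **26**, 346–359 (2016)

[N5] R.G. Novikov, A holographic uniqueness theorem, arXiv:2310.11127

[Ne] R.G. Newton, Determination of the amplitude from the differential cross section by unitarity, J. Math. Phys. **9**, 2050–2055 (1968)

[T] M.R. Teague, Deterministic phase retrieval: a Green's function solution, J. Opt. Soc. Am. **73**, 1434–1441 (1983)

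[W] C.H. Wilcox, A generalization of theorems of Rellich and Atkinson, Proc. Amer. Math. Soc. **7**, 271–276 (1956)

[XZZ] X. Xu, B. Zhang, H. Zhang, Uniqueness in inverse acoustic and electromagnetic scattering with phaseless near-field data at a fixed frequency, Inverse Probl. Imaging **14**, 489–510 (2020)
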